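\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}

\title[The exact curvature blow-up rate]{The exact curvature blow-up rate inside spherically symmetric black holes of finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate at which curvature blows up along the spacelike singularity, near timelike infinity, for the spherically symmetric Einstein--scalar field system. We assume only that the event horizon is complete and has bounded area. The Kretschmann scalar grows like $r^{-6-2\Psi^2}$, and we show that $\Psi$ is an average of $2M\p_v\phi$ along the horizon against a universal probability density, up to cubic and exponentially small errors. For a polynomial tail the exponent is $6+(8+o(1))M^2(\p_v\phi)^2$. This replaces the upper and lower bounds of An and Gajic by an asymptotic equality. We also prove that the Hawking mass blows up at points of the singularity arbitrarily close to timelike infinity, unless the flux through the horizon decays exponentially. This gives unconditional mass inflation for black holes formed from an explicit class of asymptotically flat data, which includes all data with non-zero Newman--Penrose constant.
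\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Inside a Schwarzschild black hole of mass $M$, the Kretschmann scalar $\K=R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$ equals $48M^2r^{-6}$, where $r$ is the area radius. We ask what becomes of the exponent $6$ when the black hole is still absorbing matter. Our model is the Einstein--scalar field system
\begin{equation}\label{ES}
\mathrm{Ric}_{\mu\nu}=2\p_\mu\phi\,\p_\nu\phi,\qquad \Box_g\phi=0,
\end{equation}
in spherical symmetry. The metric and the Hawking mass are
\[
g=-\Omega^2dU\,dv+r^2g_{\mathbb S^2},\qquad m=\frac r2\big(1-g(\nabla r,\nabla r)\big).
\]
Christodoulou \cite{C91} showed that the trapped region of a black hole in this model ends at a spacelike singularity $\Sg=\{r=0\}$, where $\K$ grows at least like $r^{-6}$.

The singularity and the event horizon $\HH$ both terminate at timelike infinity $i^+$. We write $2M$ for the limit of $r$ along $\HH$, and choose $v$ so that $e^{v/4M}$ is an affine parameter there. The ingoing cone with label $v$ joins a sphere of $\HH$ to a point of $\Sg$. The blow-up rate at that point is
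\[
N(v)=\lim_{r\downarrow0}\frac{\log\K(v,r)}{\log(1/r)}.
\]

\subsection{Known blow-up rates for the Kretschmann scalar}
An and Zhang \cite{AZ} bounded $\K$ locally by a power of $1/r$. An and Gajic then related this power to the behaviour of $\phi$ on the horizon.

\begin{thmx}[\cite{AG}]\label{thm:AG}
Suppose that
\begin{equation}\label{AGhyp}
D_1(v/M)^{-q}\le r\p_v\phi|_{\HH}\le D_2(v/M)^{-p},\qquad D_1,D_2>0,\quad 1<p\le q<3p-1.
\end{equation}
Then there are constants $c_1,c_2>0$, with $c_2$ depending on the data, such that for large $v$ and small $r$
\[
r^{-6-c_1D_1^2(v/M)^{-2q}}\lesssim\K\lesssim r^{-6-c_2(v/M)^{-2p}}.
\]
\end{thmx}

Li later found the leading behaviour at each individual point of $\Sg$, confirming heuristics of Buonanno, Damour and Veneziano \cite{BDV}.

\begin{thmx}[\cite{Li}]\label{thm:Li}
At each point of $\Sg$ away from the centre, $\phi/\log(1/r)$ has a limit $\Psi$, and $r^{\Psi^2}m$ and $r^{6+2\Psi^2}\K$ have finite positive limits.
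\end{thmx}

Thus $N=6+2\Psi^2$, and \emph{mass inflation}, the blow-up of $m$, occurs exactly where $\Psi\ne0$. Theorem \ref{thm:Li} is local and does not give the value of $\Psi$ near $i^+$. Theorem \ref{thm:AG} gives at best its order of magnitude, and requires a sign, a decay rate and a pointwise lower bound on $\HH$.

\subsection{The exact blow-up rate and unconditional mass inflation}
Our first result computes $\Psi$ without any of these three assumptions.

\begin{theorem}[Rough version of Theorem \ref{thm:main} and Corollary \ref{cor:rates}]\label{rough1}
Suppose that $\HH$ is future complete and has bounded area. Then
\[
\Psi(v)=\frac12\int_{v_1}^vk\Big(\frac{v-s}{4M}\Big)\big(1+o(1)\big)\,\p_v\phi|_\HH(s)\,ds+O(e^{-v/4M}).
\]
Here $k$ is a universal probability density on $(0,\infty)$, comparable to $e^{-t}(1-e^{-t})^{-1/2}$, and the $o(1)$ tends to zero as $s\to\infty$, uniformly in $v\ge s$. In particular, if $\p_v\phi|_\HH$ is asymptotic to a non-zero multiple of a power of $v$, then
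\begin{equation}\label{law}
N(v)-6\ \sim\ 8M^2\big(\p_v\phi|_\HH\big)^2\ \sim\ 2\,\frac{d}{dv}m|_\HH\qquad(v\to\infty).
\end{equation}
Whenever $\p_v\phi|_\HH\to0$, we have, uniformly between $\HH$ and $\Sg$,
\[
\K=\big(1+o(1)\big)\frac{48M^2}{r^6}\Big(\frac{2M}r\Big)^{2\Psi(v)^2}\qquad(v\to\infty).
\]
\end{theorem}

By \eqref{law}, the excess over the Schwarzschild exponent is asymptotically twice the accretion rate. Our second result shows that $\Psi$ can vanish near $i^+$ only in exceptional circumstances.

\begin{theorem}[Rough version of Theorems \ref{thm:dich} and \ref{thm:AF}]\label{rough2}
Under the same assumption, $m$ blows up on an open subset of $\Sg$ accumulating at $i^+$, unless the flux $\int_v^\infty(\p_v\phi|_\HH)^2$ decays exponentially. For an asymptotically flat black hole, exponential decay is possible only if $\phi=c_0+c_1r^{-1}+O(r^{-3})$ along the initial outgoing cone.
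\end{theorem}

\begin{remark}
Under \eqref{AGhyp}, Theorem \ref{rough1} gives
\[
(2-o(1))D_1^2(v/M)^{-2q}\le N(v)-6\le(2+o(1))D_2^2(v/M)^{-2p}.
\]
The constant $2$ is optimal on both sides. The restrictions $p>1$ and $q<3p-1$ are not needed, and the lower bound does not use the upper bound in \eqref{AGhyp}.
\end{remark}

\begin{remark}
If Price's law holds in the form $\p_v\phi|_\HH\sim Av^{-4}$ with $A\neq0$, then $N(v)-6\sim8M^2A^2v^{-8}$. Slower tails, down to $v^{-p}$ with $p>\frac12$, are covered in the same way.
\end{remark}

\begin{remark}
Two consequences of Theorem \ref{thm:AG} fail for general black holes of finite mass. An oscillating tail produces infinitely many points of $\Sg$ with no mass inflation. Also, $N(v)$ need not tend to $6$ and can even be unbounded, although $N-6$ is always integrable. See Corollary \ref{cor:rates}.
\end{remark}

\subsection{Previous work}
\subsubsection{Spherically symmetric models}
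Dafermos and Rodnianski \cite{DR} proved polynomial upper bounds on $\HH$. For the Einstein--Maxwell--scalar field system, Luk and Oh \cite{LO} proved generic integrated lower bounds, and Gautam \cite{Ga} obtained pointwise tails. In that model the question is mass inflation at a Cauchy horizon; see \cite{D03,LOS,Ga}. Van de Moortel \cite{VdM} treats charged scalar fields, including a nonlinear scattering theorem in the interior. An, Chen and He \cite{ACH} extended the bounds of \cite{AZ,AG} to a positive cosmological constant.

\subsubsection{Linearized setting}
On a fixed Schwarzschild background, the tails on $\HH$ were derived in \cite{AAG}. Fournodavlos and Sbierski \cite{FS} expanded linear waves at $r=0$. Under polynomial upper and lower bounds on $\HH$, they determined the size of the coefficient of $\log r$ up to constant factors.

\subsection{\emph{Open problems}: compactly supported data and lower symmetry}
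The condition in Theorem \ref{rough2} does not exclude exponential decay when $\phi$ is initially compactly supported. For such data we still need a lower bound on $\HH$ as input, though any integrated polynomial lower bound of the kind in \cite{LO} suffices for mass inflation. It would also be interesting to find an analogue of \eqref{law} for the polarized axisymmetric vacuum singularities of \cite{AF}.

\section{Geometric preliminaries}
From now on we rescale so that
\[
4M=1.
\]
The letters $C$ and $c$ denote positive numerical constants, unless stated otherwise. Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on the solution. We write $\ell(x)=1+\log(1/x)$.

\subsection{Schwarzschild black holes}\label{sec:schw}
Let $t$ be advanced time and $x=r/2M\in(0,1]$. The Schwarzschild metric is $-(1-x^{-1})dt^2+dt\,dx+\frac14x^2g_{\mathbb S^2}$. The vector field $D_S=\p_t-\frac{1-x}x\p_x$ is outgoing and null, and annihilates $U=(1-x)e^{x-t}$. For $t\ge0$ put
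\[
\rho(t,x)=\big(1-(1-x)e^{x-t}\big)^{1/2}.
\]
We have $\rho(0,x)^2=\int_0^xye^y\,dy\ge x^2/2$, $e^x\ge1+x$ and $\rho_x=xe^{x-t}/2\rho$. Hence
\begin{equation}\label{rho}
D_S\rho=0,\qquad \frac x{\sqrt2}\le\rho\le1,\qquad\rho(0,x)\le x,\qquad0\le\rho_x\le2 .
\end{equation}

Let $\phi_*$ be the spherically symmetric linear wave on $\{t\ge0,\ 0<x\le1\}$ with $\phi_*(t,1)=0$ and $\phi_*(0,x)=x^{-1}-1$. It is smooth, because the past of each point is a compact characteristic rectangle. The kernel in Theorem \ref{rough1} is defined by
\begin{equation}\label{kdef}
\Gamma=-x\p_x\phi_*,\qquad k(t)=2\lim_{x\downarrow0}\Gamma(t,x).
\end{equation}
Proposition \ref{prop:kernel} shows that the limit exists for $t>0$.

\subsection{The Kretschmann scalar}
Let $g=\bar g+r^2g_{\mathbb S^2}$ solve \eqref{ES}. Write $\bar K$ for the Gauss curvature of $\bar g$, and set $\mu=2m/r^3$ and $X=g(\nabla\phi,\nabla\phi)$. The curvature formulas for a warped product give
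\[
\K=4\bar K^2+8r^{-2}|\bar\nabla^2r|^2+4\mu^2,\qquad
2r^{-1}\bar\nabla^2r=\bar K\bar g-2\,d\phi\otimes d\phi,\qquad \Box_{\bar g}r=r\mu.
\]
The trace of the second identity is $\bar K=\mu+X$. Substituting, we obtain
\begin{equation}\label{Kalg}
\K=12\mu^2+8\mu X+8X^2 .
\end{equation}

\section{System of equations}\label{sec:eqs}
We write $D$ for the derivative in $v$ at fixed $U$. The system \eqref{ES} implies
\begin{gather}
\p_U(rDr)=D(r\p_Ur)=-\tfrac14\Omega^2,\label{dn1}\\
\p_U(\Omega^{-2}\p_Ur)=-r\Omega^{-2}(\p_U\phi)^2,\qquad D(\Omega^{-2}Dr)=-r\Omega^{-2}(D\phi)^2,\label{dn2}\\
\p_U(rD\phi)=-Dr\,\p_U\phi,\qquad D(r\p_U\phi)=-\p_Ur\,D\phi.\label{dn3}
\end{gather}
Let $\HH=\{U=0\}$, and put
\[
R(v)=r(0,v),\qquad\sigma=R'/R,\qquad f(v)=D\phi(0,v).
\]
Where $\p_Ur<0$ we use the coordinates $(v,x)$ with $x=r/R(v)$. The symbols $\p_v,\p_x$ and the subscripts $v,x$ refer to these coordinates. Define
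\[
\kappa=\frac{\Omega^2}{-4R\,\p_Ur},\quad b=-\frac{rDr}{R^2},\quad a=b+x\kappa,\quad B=b+\sigma x^2,\quad\zeta=-x\phi_x,\quad\vt=xD\phi,
\]
and $\kappa_\HH(v)=\kappa(v,1)$. Then $\p_x=R(\p_Ur)^{-1}\p_U$ and $D=\p_v-x^{-1}B\p_x$. In integrals with respect to $y$, all functions are evaluated at $(v,y)$.

\subsection{Equations for the metric components}
From \eqref{dn1} and \eqref{dn2} we get
\begin{gather}
\kappa_x=\frac{\kappa\zeta^2}x,\qquad b=-\sigma+\int_x^1\kappa\,dy,\qquad a_x=\kappa\zeta^2,\qquad D\log|\p_Ur|=\frac a{x^2},\label{metric}\\
2m=\frac{Ra}\kappa,\qquad m_x=-\frac{Rb\zeta^2}{2\kappa x},\qquad Dm=\frac{R\vt^2}{2\kappa}.\label{mass}
\end{gather}
Since $X=-\zeta\vt/(\kappa r^2)$, formula \eqref{Kalg} becomes, where $a\neq0$,
\begin{equation}\label{KZ}
\K=\frac{16m^2}{r^6}\big(3-2Z+2Z^2\big),\qquad Z=\frac{x\vt\zeta}a .
\end{equation}

\subsection{Equations for the scalar field}\label{sec:scalar}
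Equations \eqref{dn3} read
\begin{equation}\label{first}
\vt_x=-\frac{b\zeta}{x^2},\qquad\vt(v,1)=f,\qquad D\zeta=\frac\vt x-\frac{a\zeta}{x^2}.
\end{equation}
Eliminating $\vt$ gives
\begin{equation}\label{L}
L\zeta=\frac fx,\qquad\text{where}\quad Lz:=Dz+\frac a{x^2}z-\frac1x\int_x^1\frac{bz}{y^2}\,dy .
\end{equation}
An integration by parts shows that $L=\p_v+P[\sigma,\kappa]$, with
\begin{equation}\label{P}
xP[\sigma,\kappa]z=-(b+\sigma x^2)z_x+\kappa z-\sigma z|_{x=1}+\int_x^1\frac{\kappa z-bz_y}y\,dy .
\end{equation}
Here $b$ is given by the second formula in \eqref{metric}, so $P[\sigma,\kappa]$ is linear in the pair $(\sigma,\kappa)$.

We will use two combinations of $\vt$ and $\zeta$. By \eqref{first}, $T=\vt-b\zeta/x$ and $J=x\vt+B\zeta$ satisfy
\begin{gather}
T=f+\sigma\zeta|_{x=1}-\int_x^1\frac{\kappa\zeta-b\zeta_y}y\,dy,\label{T}\\
J_x=x\zeta_v+2\sigma x\zeta.\label{J}
\end{gather}
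Finally, differentiate the last equation in \eqref{first}, using $[\p_x,D]=(ax^{-2}-\sigma)\p_x$ and \eqref{T}. The result is
\begin{equation}\label{Lt}
\begin{gathered}
\widetilde L\zeta_x=(2\kappa-a_x)\zeta+\int_x^1\frac{\kappa\zeta}y\,dy-f-\sigma\zeta|_{x=1},\\
\text{where}\quad\widetilde Lz:=x^2Dz+(2a-\sigma x^2)z+\int_x^1\frac{bz}y\,dy .
\end{gathered}
\end{equation}
The equations of this subsection also hold for linear waves on Schwarzschild, with $\sigma=0$, $\kappa=a=1$ and $b=B=1-x$. In that case we mark the operators with a subscript $S$.

\subsection{Comparison operators}
For $x\le1$ define
\[
L^+w=Dw+\frac a{x^2}w-\frac1x\int_x^1\frac{|b|w}{y^2}\,dy,\qquad
\widetilde L^+w=x^2Dw+(2a-\sigma x^2)w-\int_x^1\frac{|b|w}y\,dy .
\]
Note that $L_S^+=L_S$. On a compact characteristic rectangle with one side on $\HH$, Lemma \ref{lem:comp} gives the following \emph{comparison principle}. If $|z|\le w$ on the initial ingoing side, and if $|Lz|\le L^+w$ throughout, then $|z|\le w$ throughout. The same holds for the pair $\widetilde L,\widetilde L^+$.

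\section{Initial data}\label{sec:data}
We take smooth characteristic data with $r>0$ on $\HH=\{0\}\times[v_0,\infty)$ and on $[0,U_0]\times\{v_0\}$, satisfying the constraints \eqref{dn2}. Our only assumption is
\begin{equation}\label{H}
\Omega^2(0,v)=e^{v-1},\qquad\lim_{v\to\infty}R(v)=2M=\tfrac12 .
\end{equation}
This is the horizon gauge of \cite{AG}. Any future complete cone of bounded area can be put in this form. Indeed, by \eqref{dn2}, $r$ is a positive concave function of an affine parameter, so it is non-decreasing and has a limit.

Let $\QQ\subset[0,U_0]\times[v_0,\infty)$ be the maximal development. It is a relatively open past set containing the initial cones. We use the following standard extension principle \cite{Ko}. Suppose that $\QQ$ contains a compact characteristic rectangle except possibly for its future vertex, that $r$ is bounded above and away from zero there, and that $\Omega^2$ is integrable there. Then the vertex belongs to $\QQ$.

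Fix a small numerical constant $\delta>0$, whose size is determined in Section \ref{sec:nonlin}. Given $v_1$, we measure the flux near time $v\geq v_1$ by
\begin{equation}\label{eps}
\e(v)=\delta^2e^{-(v-v_1)}+\int_{v_1}^\infty e^{-|v-s|}f(s)^2\,ds,\qquad E(s,v)=\e(s)+\int_s^v\e(s')\,ds' .
\end{equation}

\begin{lemma}\label{lem:data}
We have $f\in L^2$, and
\begin{equation}\label{flux}
\int_v^\infty Rf^2\,ds=2M-R(v)+R'(v).
\end{equation}
If $v_1$ is large enough, then for $v\ge v_1$ we have $R\ge M$ and
\begin{equation}\label{epsprop}
0\le\sigma\le2\e,\qquad|\kappa_\HH-1|\le\e,\qquad|\e'|\le\e\le2\delta^2,\qquad\int_{v_1}^\infty\e\le3\delta^2.
\end{equation}
Moreover, there is $U_1\in(0,U_0)$ such that $[0,U_1]\times\{v_1\}\subset\QQ$, with $\p_Ur<0$ and $|\zeta|\le\delta$ on this segment.
\end{lemma}

\begin{proof}
By \eqref{dn2}, $(e^{-v}R')'=-e^{-v}Rf^2$. The monotone function $e^{-v}R'$ tends to zero because $R$ is bounded. Therefore
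\begin{equation}\label{Rint}
R'(v)=\int_v^\infty e^{v-s}Rf^2\,ds,\qquad2M-R(v)=\int_v^\infty(1-e^{v-s})Rf^2\,ds .
\end{equation}
This gives $f\in L^2$, the identity \eqref{flux}, and $0\le\sigma\le2\e$ once $R\ge M$. The bounds on $\e$ follow from \eqref{eps} once $\int_{v_1}^\infty f^2\le\delta^2$.

By \eqref{dn1}, $-r\p_Ur=\frac14e^{v-1}+\text{const}$ on $\HH$, so $\kappa_\HH=1+O(e^{-v})$. Integrating the second equation in \eqref{dn3} gives, for large $v$,
\[
|\zeta(v,1)|\lesssim e^{-v}+\int_{v_0}^ve^{s-v}|f(s)|\,ds .
\]
The right side tends to zero. We choose $v_1$ large, and then $U_1$ small by continuity.
\end{proof}

We fix such $v_1$ and $U_1$. By \eqref{epsprop},
\begin{equation}\label{Eprop}
E(s,v)\ge\e(v),\qquad\lim_{s\to\infty}\ \sup_{v\ge s}E(s,v)=0 .
\end{equation}

\begin{remark}\label{rem:free}
Every smooth $f$ with $\int_{v_0}^\infty f^2\le\frac12$ arises from data satisfying \eqref{H}. To see this, solve the second equation in \eqref{Rint} by contraction among continuous functions with values in $[M,2M]$.
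\end{remark}

\section{Precise statements of the main theorems}
In this section the solution arises from data satisfying \eqref{H}, and $k$ is the kernel \eqref{kdef}.

\begin{theorem}\label{thm:main}
There is $v_2>v_1$ such that every ingoing cone with $v\ge v_2$ reaches $r=0$, and the following hold for $v\ge v_2$.
\begin{enumerate}
\item[(i)] The limit $\Psi(v)=\lim_{x\downarrow0}\zeta=\lim_{r\downarrow0}\phi/\log(1/r)$ exists and is continuous in $v$. The quantities $r^{\Psi^2}m$ and $r^{6+2\Psi^2}\K$ have finite positive limits as $r\downarrow0$. In particular $N=6+2\Psi^2$.
\item[(ii)] With $E$ as in \eqref{eps},
\begin{equation}\label{main}
\Big|\Psi(v)-\frac12\int_{v_1}^vk(v-s)f(s)\,ds\Big|\le C\int_{v_1}^vk(v-s)E(s,v)|f(s)|\,ds+9\delta e^{-(v-v_1)}.
\end{equation}
\item[(iii)] Let $F(v)=e^{-v/2}+\sup_{v_0\le s\le v}e^{-(v-s)/2}|f(s)|$. Uniformly for $0<r\le R(v)$,
\[
2m=R\Big(\frac Rr\Big)^{\Psi^2}e^{O(\e+F^2)},\qquad
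\K=\frac{12R^2}{r^6}\Big(\frac Rr\Big)^{2\Psi^2}e^{O(\e+F^2)}.
\]
\end{enumerate}
\end{theorem}

Part (i) is Li's Theorem \ref{thm:Li} in the present setting. We obtain it again in the course of proving (ii) and (iii).

Call a positive continuous function $\omega$ a \emph{slow weight} if $\omega(v+t)/\omega(v)\to1$ as $v\to\infty$, locally uniformly in $t$. Examples are $v^{-p}$ and $e^{-\sqrt v}$.

\begin{corollary}\label{cor:rates}
Let $\omega$ be a slow weight. All limits are taken as $v\to\infty$.
\begin{enumerate}
\item[(a)] We have
\[
\liminf\frac f\omega\le\liminf\frac{2\Psi}\omega\le\limsup\frac{2\Psi}\omega\le\limsup\frac f\omega .
\]
In particular, \eqref{law} holds if $f\sim\pm\omega$.
\item[(b)] If $f=O(v^{-p})$ and $f''=O(v^{-p-2})$ with $p>\frac12$, then
\[
\Psi(v)=2Mf\big(v-\tfrac53M\big)+O\big(v^{-p-2}+v^{-3p}\big).
\]
\item[(c)] If $f=\omega\cos(\xi v)$ with $\xi>0$, then $\Psi$ changes sign at arbitrarily large $v$.
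\item[(d)] We always have $\int_{v_2}^\infty(N-6)\,dv<\infty$. If $\|f\|_{L^q(v,v+1)}\to0$ for some $q>2$, then $N\to6$. This fails for $q=2$: there are data satisfying \eqref{H} with $\limsup N=\infty$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:dich}
At least one of the following holds.
\begin{enumerate}
\item[(I)] The open set of $v>v_2$ for which $\lim_{r\downarrow0}m=\infty$ and $N(v)>6$ is unbounded.
\item[(II)] $\int_v^\infty f^2\,ds\lesssim e^{-cv}$, where $c>0$ is a numerical constant.
\end{enumerate}
\end{theorem}

For the last theorem we assume that there is an exterior region of finite mass.
\begin{itemize}
\item[(AF)] For some $U_-<0$ the solution extends smoothly to $[U_-,0]\times[v_0,\infty)$. In this region $\p_Ur<0$ and $0\le m\le M_0<\infty$, and $r\to\infty$ along $\{U=U_-\}$.
\end{itemize}

\begin{theorem}\label{thm:AF}
Assume \textup{(AF)}. Then \textup{(I)} holds unless there are constants $c_0,c_1$ such that
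\begin{equation}\label{exc}
\phi=c_0+c_1r^{-1}+O(r^{-3})\quad\text{along }\{U=U_-\}.
\end{equation}
In particular, \textup{(I)} holds if $\phi\to0$ along this cone and the Newman--Penrose constant $\lim r^2\frac{d}{dr}(r\phi)$ exists and is non-zero.
\end{theorem}

\begin{remark}
Fix $1<\gamma<3$, and give data on $\{U=U_-\}$ the norm $\sup\big(r|\phi|+r^\gamma|\frac d{dr}(r\phi)|\big)$. Data satisfying \eqref{exc} lie in the proper closed subspace on which $r\phi=c_1+o(r^{1-\gamma})$. So there is an open dense set of data for which every resulting black hole as above satisfies (I). No smallness is required, and completeness of $\HH$ is automatic by Remark \ref{rem:complete}.
\end{remark}

\section{Main ideas in the proofs}

\subsection{One equation from the horizon to the singularity}
Equation \eqref{L} is an ingoing analogue of Christodoulou's nonlocal transport equation \cite{C86}. Its integral term has a favourable sign in the trapped region $\{b>0\}$. This is the monotonicity found by Dafermos \cite{D03} and used in \cite{FS,AG}. We use it through explicit barriers defined on all of $0<x\le1$, so that the red-shift region and the small-$r$ region are treated together. The thin untrapped layer next to $\HH$ contributes an error of size $\e$.

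\subsection{The constant and the kernel}
The well-known linear wave $v-r-2M\log r$ on Schwarzschild (see \cite{Ja}) has $f=1$ and $\zeta=\frac12(1+x)$. It accounts for the factor $\frac12$ in \eqref{main}. The function $\Gamma$ is the response to $f=\delta_0$. We bound $k$ above and below by multiples of the same function. This is why the error in \eqref{main} can be measured against $k$ itself, and why no relation between upper and lower bounds on $f$ is needed.

\subsection{Nonlinear errors}
The kernel just fails to be square integrable, so finite flux gives only $\zeta^2\le C\e\ell$. This suffices, because $L-L_S$ costs a factor $\e x^{-3/2}$ on functions with $z_x=O(x^{-1/2})$, and our barrier is a supersolution with a margin of order $x^{-3/2}$.

\subsection{Mass inflation}
If $\Psi$ vanishes near $i^+$, then $m$ is constant along $\Sg$. The mass that has yet to cross $\HH$ after time $v$ then equals the change in $m$ along the ingoing cone at time $v$. A virial identity bounds this change by the flux near time $v$, which forces exponential decay. In the exterior we follow the strategy of Luk and Oh \cite{LO}, and propagate this decay outwards until it constrains the data.

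\section{Estimates on Schwarzschild}
Define, for $t\ge0$ and $0<x\le1$,
\[
W=e^{-t}\big(3\rho^{-1}-x^{1/2}\rho^{-3/2}\big),\qquad V=e^{-t}(x\rho)^{-3/2}.
\]

\begin{lemma}\label{lem:W}
We have $L_S(e^{-t})\ge0$ and $L_S(e^{-t}/\rho)\ge0$. The function $W$ is non-increasing in $x$, and
\[
\frac{e^{-t}}\rho\le W\le\frac{3e^{-t}}\rho,\qquad|W_x|\le CxV,\qquad L_SW\ge\tfrac12(1-x)V .
\]
Moreover $W\le3xV$ everywhere, and $V\le CW$ for $x\ge\frac12$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be non-increasing in $x$. Bounding $\chi(t,y)$ by $\chi(t,x)$ in the integral term gives
\[
e^tL_S(e^{-t}\chi)\ge D_S\chi+\Big(-1+\frac1{x^2}-\frac1x\int_x^1\frac{1-y}{y^2}\,dy\Big)\chi
=D_S\chi+\frac{1-x-\log x}x\,\chi\ge D_S\chi .
\]
We apply this to $\chi=1$, $\chi=1/\rho$ and $\chi=e^tW$. The last of these decreases in each of $x$ and $\rho$, since $(x/\rho)^{1/2}<2$. It satisfies $D_S\chi=\frac12(1-x)(x\rho)^{-3/2}$. The other bounds follow from \eqref{rho}.
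\end{proof}

\begin{proposition}\label{prop:kernel}
We have $0\le\Gamma\le e^{-t}/\rho$ and $|\Gamma_x|\le4xV$. The kernel $k$ is well defined, continuous and strictly decreasing on $(0,\infty)$, and
\begin{equation}\label{kbounds}
\frac1{50}\,\frac{e^{-t}}{\sqrt{1-e^{-t}}}\le k(t)\le\frac{2e^{-t}}{\sqrt{1-e^{-t}}},\qquad\int_0^\infty k\,dt=1,\qquad\int_0^\infty tk\,dt=\frac5{12}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Upper bounds.} We have $L_S\Gamma=0$ and $\Gamma(0,x)=1/x\le1/\rho(0,x)$. Comparison gives $0\le\Gamma\le e^{-t}/\rho$.

Let $w=xV=e^{-t}x^{-1/2}\rho^{-3/2}$. For $y\ge x$ we have $w(t,y)\le(x/y)^{1/2}w(t,x)$, so $\int_x^1\frac{1-y}yw\,dy\le2(1-x)w$. Hence
\begin{equation}\label{derbar}
\widetilde L_S^+w\ge\Big(-x^2+\frac{1-x}2+2-2(1-x)\Big)w\ge\frac w2 .
\end{equation}
By \eqref{Lt} and the inequality $1+\ell\le2x^{-1/2}$, we have $|\widetilde L_S\Gamma_x|\le(1+\ell)e^{-t}/\rho\le2w$. At $t=0$, $|\Gamma_x|=x^{-2}\le w$. Comparison gives $|\Gamma_x|\le4w$. So the limit \eqref{kdef} exists locally uniformly for $t>0$, and obeys the upper bound in \eqref{kbounds}.

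\emph{Lower bound.} Put
\[
z_1=\frac{e^{-t}(1-x)^2}\rho,\qquad z_2=\frac{xe^{x-t}}{\rho^2},\qquad I=\int_x^1\frac{1-y}{y\rho^2}\,dy .
\]
Since $(D_S+x^{-2})z_2=0$, we have $xe^tL_Sz_2\le-I$. An integration by parts gives
\[
xe^tL_Sz_1=\frac{(3-x)(1-x)^2}\rho-\int_x^1\frac1y\,\p_y\Big(\frac{(1-y)^3}\rho\Big)dy .
\]
By \eqref{rho}, $-\p_y\big((1-y)^j/\rho\big)\le(j+2)(1-y)/\rho^2$ for $j=2,3$. The case $j=2$ gives $(1-x)^2/\rho\le4I$. With the case $j=3$ we obtain $xe^tL_Sz_1\le17I$.

Thus $L_S(z_1+17z_2)\le0$. At $t=0$ we have $z_1+17z_2\le(\sqrt2+34e)/x\le100/x$. Comparison with $z=0$ and $w=100\Gamma-z_1-17z_2$ gives $100\Gamma\ge z_1$. Letting $x\downarrow0$ proves the lower bound.

\emph{Monotonicity.} The function $z=-\Gamma_t-\Gamma$ solves $L_Sz=0$. By \eqref{P}, $z(0,x)=\frac32(x^{-3}-x^{-1})\ge0$. So $z\ge0$, and $e^tk(t)$ is non-increasing.

\emph{Moments.} Both $\frac12(1+x)$ and $\int_0^t\Gamma\,dt'$ solve $L_Sz=1/x$. By comparison their difference is at most $e^{-t}$ in absolute value. Hence
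\[
\int_0^\infty\Gamma(t,x)\,dt=\tfrac12(1+x),
\]
and dominated convergence as $x\downarrow0$ gives $\int k=1$.

For $\phi_*$, the quantity $J=x\int_x^1(1-y)y^{-2}\Gamma\,dy+(1-x)\Gamma$ vanishes at $x=1$ and tends to $k(t)$ as $x\downarrow0$. So \eqref{J} gives $\int_t^\infty k=\int_0^1x\Gamma(t,x)\,dx$. Integrating in $t$, we find $\int tk\,dt=\int_0^1\frac12x(1+x)\,dx=\frac5{12}$.
\end{proof}

\section{Estimates up to the spacelike singularity}\label{sec:nonlin}
We work in $\DD=\QQ\cap\{U\le U_1,\ v\ge v_1\}$. By \eqref{dn1} and Lemma \ref{lem:data}, $\p_Ur<0$ on $\DD$. So $(v,x)$ are coordinates there, and $0<x\le1$. Each point of $\DD$ lies in a compact rectangle $[0,\bar U]\times[v_1,\bar v]\subset\DD$, on which the comparison principle applies.

\subsection{Perturbations of the operator}
\begin{lemma}\label{lem:pert}
Fix $x\in(0,1]$. Suppose that $|\tilde\sigma|\le\alpha$, and that for $y\in[x,1]$
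\[
|\tilde\kappa(y)|\le\alpha\ell(y)^2,\qquad|z(y)|+y^{1/2}|z_y(y)|\le\gamma .
\]
Then $|P[\tilde\sigma,\tilde\kappa]z(x)|\le C\alpha\gamma x^{-3/2}$.
\end{lemma}

\begin{proof}
The function $\tilde b(y)=-\tilde\sigma+\int_y^1\tilde\kappa$ is bounded by $C\alpha$. So the right side of \eqref{P} is at most $C\alpha\gamma(x^{-1/2}+\ell^3)\le C\alpha\gamma x^{-1/2}$ in absolute value.
\end{proof}

\subsection{A continuity argument}
\begin{proposition}\label{prop:boot}
If $\delta$ is small enough, then on $\DD$
\begin{gather}
\zeta^2\le200\,\e\ell,\label{boot}\\
0<\kappa\le2,\qquad|\kappa-1|\le C\e\ell^2,\qquad|b-(1-x)|+|a-1|\le C\e,\qquad B\ge\tfrac12(1-x),\label{coef}\\
|\zeta|\le9\delta e^{-(v-v_1)}+6\int_{v_1}^v\frac{e^{-(v-s)}}{\rho(v-s,x)}|f(s)|\,ds.\label{zbound}
\end{gather}
\end{proposition}

\begin{proof}
Assume \eqref{boot} on a rectangle $[0,\bar U]\times[v_1,\bar v]$. It holds strictly on $\{v=v_1\}$. We derive \eqref{coef} and \eqref{zbound} on the rectangle, and then improve \eqref{boot}.

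\emph{The metric.} By \eqref{metric}, $\kappa=\kappa_\HH\exp(-\int_x^1\zeta^2y^{-1}dy)$. With \eqref{epsprop} this gives the bounds on $\kappa$, and hence those on $b$ and $a$. Since $B=\int_x^1(\kappa-2\sigma y)\,dy$ and $\int_x^1\ell^2\le5(1-x)$, we also get $B\ge(1-C\e)(1-x)$. This proves \eqref{coef}. Note that $b\ge-\sigma$ everywhere, and $b\ge\frac14$ for $x\le\frac12$.

\emph{The barrier.} Let $s\le v$, and evaluate $W$, $V$, $\Gamma$ and $\rho$ at $t=v-s$. We have $L-L_S=P[\sigma,\kappa-1]$. Because $\rho\le 1$ increases in $x$, Lemma \ref{lem:pert} applies to $W$ and $\Gamma$ with $\alpha=C\e(v)$ and $\gamma=Ce^{-t}\rho(t,x)^{-3/2}$. It gives
\begin{equation}\label{error}
|(L-L_S)W|+|(L-L_S)\Gamma|\le C\e(v)V .
\end{equation}
Next, $|b|-b$ is at most $2\sigma$ and vanishes for $y\le\frac12$. Hence
\[
0\le(L-L^+)W=\frac1x\int_x^1\frac{|b|-b}{y^2}W\,dy\le\frac{C\sigma W}x\le C\e V .
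\]
By Lemma \ref{lem:W}, $L^+W\ge\big(\frac12(1-x)-C\e\big)V$. For small $\delta$ it follows that
\[
L^+W\ge\tfrac18V\mathbf 1_{x\le1/2}-C_1\e W
\]
with a numerical constant $C_1$. We take $\delta$ so small that $e^{3C_1\delta^2}\le2$, and define
\[
G_s(v,x)=e^{C_1\int_s^v\e}\,W(v-s,x),\qquad G_*(v,x)=e^{C_1\int_{v_1}^v\e}\,W(v-v_1+1,x).
\]
For $v_1\le s\le v$ these functions satisfy
\begin{gather}
L^+G_s\ge\tfrac18V\mathbf 1_{x\le1/2},\qquad W\le G_s\le2W,\qquad G_v(v,x)\ge1/x,\label{G}\\
L^+G_*\ge0,\qquad G_*(v_1,x)\ge\tfrac13,\qquad G_*\le3e^{-(v-v_1)}.\label{Gstar}
\end{gather}

\emph{The scalar field.} Let $w=3\delta G_*+\int_{v_1}^vG_s|f(s)|\,ds$. Then $L^+w\ge|f|/x=|L\zeta|$, and $w\ge|\zeta|$ at $v=v_1$. Comparison gives \eqref{zbound}.

With $\beta=(1-x)e^x\le1-x^2/2$ we compute
\[
\int_0^\infty\frac{e^{-t}}{\rho^2}\,dt=\frac{-\log(1-\beta)}\beta\le1-\log(1-\beta)\le2\ell .
\]
The Cauchy--Schwarz inequality in \eqref{zbound} now gives $\zeta^2\le(81+72\ell)\e\le153\,\e\ell$. This improves \eqref{boot}, and continuity in $\bar v$ finishes the proof.
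\end{proof}

\begin{proposition}\label{prop:reach}
There is $v_2>v_1$ such that $\DD$ contains $\{v\ge v_2,\ 0<x\le1\}$.
\end{proposition}

\begin{proof}
By \eqref{coef}, $D(1-x)=B/x\ge\frac12(1-x)$. Since $0<1-x<1$ on $\{U=U_1\}$, there is $v_2$ with $(U_1,v)\notin\QQ$ for all $v\ge v_2$. For such $v$, the slice of $\DD$ is an interval $0\le U<U_*$.

Suppose that $x\ge x_*>0$ on this slice. As $Dx\le0$, the same bound holds on $[0,U_*)\times[v_1,v]$. Let $v_*\in(v_1,v]$ be the first time with $(U_*,v_*)\notin\QQ$. On the rest of the rectangle $[0,U_*]\times[v_1,v_*]$, the function $r$ is bounded above and away from zero. Also $\Omega^2=-2\p_UD(r^2)$ is integrable there, because $r$ is bounded. This contradicts the extension principle.
\end{proof}

\subsection{Estimates for $\p_x\zeta$}
\begin{proposition}\label{prop:holder}
On $\DD$ we have $|\zeta|+x^{1/2}|\zeta_x|+x^{1/2}|T|\lesssim F(v)$. Consequently, for $v\ge v_2$ the limit $\Psi=\lim_{x\downarrow0}\zeta$ exists and is continuous, and $|\zeta-\Psi|\lesssim Fx^{1/2}$.
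\end{proposition}

\begin{proof}
The function $e^{-t/2}/\rho(t,0)$ is integrable, so \eqref{zbound} gives $|\zeta|\lesssim F$. By \eqref{Lt} and $0\le a_x=\kappa\zeta^2\le C\ell$, we have $|\widetilde L\zeta_x|\lesssim F\ell\lesssim Fx^{-1/2}$.

Let $w=e^{-v/2}x^{-1/2}$. The computation in \eqref{derbar}, together with \eqref{coef}, gives
\[
\widetilde L^+w\ge\Big(-\frac{x^2}2+\frac{1-x}2+2-2(1-x)-C\e\Big)w\ge\frac w4
\]
for small $\delta$. The function $e^{v/2}F(v)\ge1$ is non-decreasing, and $\zeta_x$ is bounded on the compact initial segment. So on $\{v\le\bar v\}$ we can compare $\zeta_x$ with a fixed multiple of $e^{\bar v/2}F(\bar v)w$. At $v=\bar v$ this gives the bound on $\zeta_x$. The bound on $T$ follows from \eqref{T}.
\end{proof}

\subsection{Comparison with the linear solution}
\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\zeta_S(v,x)=\int_{v_1}^v\Gamma(v-s,x)f(s)\,ds$. Then $L_S\zeta_S=f/x=L\zeta$. By \eqref{error},
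\[
|L(\zeta-\zeta_S)|=|(L-L_S)\zeta_S|\le C\e(v)\int_{v_1}^vV(v-s,x)|f(s)|\,ds .
\]
On the other hand, \eqref{Eprop}, \eqref{G} and the last part of Lemma \ref{lem:W} give
\[
L^+\big(E(s,v)G_s\big)=\e(v)G_s+E(s,v)L^+G_s\ge\e(v)\big(W+\tfrac18V\mathbf 1_{x\le1/2}\big)\ge c\,\e(v)V .
\]
Using also \eqref{Gstar}, we obtain by comparison
\[
|\zeta-\zeta_S|\le3\delta G_*+C\int_{v_1}^vE(s,v)G_s|f(s)|\,ds .
\]
Here the term produced by differentiating the upper limit of integration is non-negative, and has been dropped. By \eqref{kbounds}, both $G_s$ and $\Gamma(v-s,x)$ are at most $Ck(v-s)$ for all $x$. Letting $x\downarrow0$ gives \eqref{main}.
\end{proof}

\section{Estimates for the Kretschmann scalar}
\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
The cones reach $r=0$ by Proposition \ref{prop:reach}. The limit $\Psi$ exists by Proposition \ref{prop:holder}, and $\phi_x=-\zeta/x$ gives $\phi/\log(1/r)\to\Psi$. By \eqref{metric} and \eqref{mass},
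\[
\frac{2m}R\,x^{\Psi^2}=\frac a{\kappa_\HH}\exp\Big(\int_x^1\frac{\zeta^2-\Psi^2}y\,dy\Big).
\]
The factor $a/\kappa_\HH$ is $e^{O(\e)}$ and has a limit at $x=0$. The integrand is $O(F^2y^{-1/2})$. This proves the statements about $m$.

Since $x\vt=b\zeta+xT$ and $a=b+x\kappa$, Proposition \ref{prop:holder} gives
\[
Z=\zeta^2+\frac{x\zeta(T-\kappa\zeta)}a=\Psi^2+O(F^2x^{1/2}).
\]
For all real $Z$ we have $3-2Z+2Z^2\ge\frac52$ and $|\log(1-\frac23Z+\frac23Z^2)|\le C|Z|$. The statements about $\K$ now follow from \eqref{KZ}.
\end{proof}

If $f\to0$, then $F\to0$, and part (iii) gives the last assertion of Theorem \ref{rough1}.

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Let $0<\eta<1$. By \eqref{main} and \eqref{Eprop}, for every sufficiently large fixed $s_0$,
\begin{equation}\label{soft}
\Big|2\Psi(v)-\int_{s_0}^vk(v-s)f\,ds\Big|\le\eta\int_{s_0}^vk(v-s)|f|\,ds+O(e^{-v})\qquad(v\to\infty).
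\end{equation}
A slow weight satisfies $\omega(v-t)\lesssim e^{t/2}\omega(v)$ for $0\le t\le v-s_0$. So $e^{-v}=o(\omega)$, and by dominated convergence $\int_{s_0}^vk(v-s)\omega(s)\,ds\sim\omega(v)$.

(a) Suppose that $f\ge A\omega$ on $[s_0,\infty)$ for some real $A$. The map $y\mapsto y-\eta|y|$ is increasing, so $f-\eta|f|\ge(A-\eta|A|)\omega$. Then \eqref{soft} gives $\liminf2\Psi/\omega\ge A-\eta|A|$, and we let $\eta\downarrow0$. The upper bound follows on replacing $\phi$ by $-\phi$. For \eqref{law}, note that $2\Psi^2\sim\frac12f^2=8M^2f^2$, while $Dm\sim\frac14f^2$ on $\HH$ by \eqref{mass}.

(b) Here $\e=O(v^{-2p})$, so $E(s,v)\lesssim(1+v-s)s^{-2p}$. The right side of \eqref{main} is therefore $O(v^{-3p})$. In the main term, the range $s\le v/2$ is exponentially small. On the remaining range we expand $f$ to first order about $v-\frac5{12}=v-\frac53M$. By \eqref{kbounds}, the linear term integrates to an exponentially small quantity. The remainder is $O(v^{-p-2})$.

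(c) By \eqref{soft} and dominated convergence,
\[
\frac{2\Psi(v)}{\omega(v)}=\mathrm{Re}\Big(e^{i\xi v}\int_0^\infty e^{-i\xi t}k(t)\,dt\Big)+o(1).
\]
The integral is non-zero, because $k$ is strictly decreasing and so $\int_0^\infty k\sin(\xi t)\,dt>0$.

(d) By \eqref{main}, $|\Psi(v)|\lesssim\int_{v_1}^vk(v-s)|f|\,ds+e^{-v}$. Young's inequality gives $\Psi\in L^2$. The second claim follows from H\"older's inequality, since $e^{t/2}k\in L^{q'}$ for $q'<2$.

Finally, $k\notin L^2(0,1)$. So there are smooth $f_n\ge0$, supported in $(n-1,n)$, with $\|f_n\|_{L^2}\le2^{-n}$ and $\int k(n-s)f_n(s)\,ds\ge n$. By Remark \ref{rem:free} there are data with $f=\sum_{n\ge1}f_n$. For these data \eqref{soft} gives $\Psi(n)\to\infty$.
\end{proof}

\section{Refined estimates and mass inflation}

\subsection{Estimates for $\p_v\zeta$}
\begin{lemma}\label{lem:dv}
For each $\bar v$, the function $\zeta_v$ is bounded on $\DD\cap\{v\le\bar v\}$.
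\end{lemma}

\begin{proof}
In this proof all constants may depend on the solution and on $\bar v$. Differentiating \eqref{L} gives
\[
L\zeta_v=f'/x-P[\sigma',\kappa_v]\zeta .
\]
Let $I(v,x)=\int_x^1|\zeta_v|y^{-1}dy$. Since $\zeta$ and $\kappa$ are bounded, the formula $\kappa=\kappa_\HH\exp(-\int_x^1\zeta^2y^{-1}dy)$ gives $|\kappa_v(v,y)|\le C(1+I(v,x))$ for $y\in[x,1]$. By Lemma \ref{lem:pert} and Proposition \ref{prop:holder},
\[
|L\zeta_v|\le C_*x^{-3/2}(1+I)
\]
for some constant $C_*$.

Let $z=2-x^{1/4}$. By \eqref{coef}, $Dz\ge\frac18(1-x)x^{-7/4}$. Integration by parts gives $\int_x^1by^{-2}dy\le\sigma+b/x$, and so $\int_x^1|b|y^{-2}dy\le a/x+C$. As $z$ is decreasing and $1\le z\le2$, the function $w=e^{\beta(v-v_1)}z$ satisfies
\[
L^+w-C_*x^{-3/2}\int_x^1\frac wy\,dy\ge e^{\beta(v-v_1)}\Big(\beta+\frac{1-x}{8x^{7/4}}-\frac Cx-\frac{2C_*\ell}{x^{3/2}}\Big).
\]
For large $\beta$ the right side is at least $x^{-3/2}$. Now apply Lemma \ref{lem:comp} with the kernel $|b|x^{-1}y^{-2}+C_*x^{-3/2}y^{-1}$. It bounds $|\zeta_v|$ by a multiple of $w$.
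\end{proof}

\subsection{The Hawking mass along the singularity}
\begin{proposition}\label{prop:const}
Suppose that $\Psi=0$ on $[v_3,\infty)$. Then $m_0=\lim_{x\downarrow0}m(v,x)$ is finite and independent of $v\ge v_3$.
\end{proposition}

\begin{proof}
The limit is finite by Theorem \ref{thm:main}(i). The following estimates are locally uniform in $v$. By Proposition \ref{prop:holder}, $\zeta=O(x^{1/2})$. Hence $\kappa$ is bounded away from zero, and $J=(b+B)\zeta+xT\to0$ as $x\downarrow0$.

Lemma \ref{lem:dv} and \eqref{J} then give $x\vt+B\zeta=J=O(x^2)$. We also have
\begin{equation}\label{phiv}
x\vt-B\zeta=x^2\phi_v=x^2\Big(f+\int_x^1\frac{\zeta_v}y\,dy\Big),
\end{equation}
which is $O(x^2\ell)$. Thus $\vt$ and $\zeta/x$ are $O(x\ell)$ as $x\downarrow0$. By \eqref{mass},
\[
m_v=Dm+\frac Bxm_x=\frac R{2\kappa}\Big(\vt^2-\frac{bB\zeta^2}{x^2}\Big)\longrightarrow0\qquad(x\downarrow0).\qedhere
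\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
The set in (I) is $\{\Psi\ne0\}$. Suppose that it is bounded, so that $\Psi=0$ on some $[v_3,\infty)$.

Put $\varphi=\phi-\phi|_{x=1}=\int_x^1\zeta y^{-1}dy$. From \eqref{first}, \eqref{J} and \eqref{phiv} we find
\begin{align*}
\p_v(x\zeta^2)-\p_x(B\zeta^2)&=2\zeta\vt-\big(2b/x+\kappa+2\sigma x\big)\zeta^2,\\
\p_v(x\zeta\varphi)-\p_x(J\varphi)&=2\zeta\vt-x\zeta(f+2\sigma\varphi).
\end{align*}
Subtracting gives the virial identity
\begin{equation}\label{virial}
\big(2b/x+\kappa+2\sigma x\big)\zeta^2=\p_v\big(x\zeta(\varphi-\zeta)\big)-\p_x\big(J\varphi-B\zeta^2\big)+x\zeta(f+2\sigma\varphi).
\end{equation}
By \eqref{coef}, the coefficient on the left is at least $\frac1{4x}$.

Let $v\geq v_3$, and integrate \eqref{virial} over $[v,v+1]\times(0,1]$. The boundary term at $x=1$ vanishes because $\varphi=B=0$ there. The one at $x=0$ vanishes because $J,\zeta\to0$ and $\varphi$ is bounded. By \eqref{boot}, $|\zeta|+|\varphi|\le C\e^{1/2}\ell^{3/2}$. Moreover $\e$ varies by at most a factor $e$ on $[v,v+1]$, and $\int_v^{v+1}f^2\le C\e(v)$. Therefore
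\[
\int_v^{v+1}\!\!\int_0^1\frac{\zeta^2}x\,dx\,dv'\le C\e(v).
\]

Choose $v'\in[v,v+1]$ at which the inner integral is at most $C\e(v)$. Then $|\kappa(v',x)-1|\le C\e(v)$ for all $x$. By \eqref{mass} and \eqref{coef}, $|2m_0-R(v')|\le C\e(v)$. Since $\sigma\le2\e$, we conclude that
\[
|2m_0-R(v)|\le C\e(v)\qquad\text{for all }v\ge v_3 .
\]
By Proposition \ref{prop:const}, $m_0$ does not depend on $v$, so letting $v\to\infty$ shows that $m_0=M$. Now \eqref{flux} gives $\int_v^\infty f^2\le C\e(v)$.

Let $Y(v)=\int_v^\infty\e$. Fubini's theorem in \eqref{eps} gives
\[
\int_v^\infty f^2\le Y(v)\le\e(v)+2\int_v^\infty f^2\le C\e(v)=-CY'(v).
\]
So $Y$ decays exponentially, and (II) holds.
\end{proof}

\subsection{Estimates in the exterior}
\begin{proof}[Proof of Theorem \ref{thm:AF}]
By Theorem \ref{thm:dich}, it suffices to show that (II) implies \eqref{exc}. Under (II), $\phi_\HH=\phi(0,\cdot)$ converges exponentially fast. After subtracting a constant from $\phi$, we have $|\phi_\HH|\lesssim e^{-cv}$ for some $0<c\le\frac1{32}$. We may assume $v_1\ge1$.

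In the exterior we use the coordinates $(v,r)$, with $r\ge R(v)$. Put
\[
\lambda=Dr,\qquad A=\frac a{x^2}=\frac{2mR\kappa}{r^2}\ge0,\qquad\psi=r\phi,\qquad h=\p_r\psi=\phi-\zeta .
\]
Equations \eqref{metric}, \eqref{mass} and \eqref{first} remain valid for $x\ge1$. They give
\begin{gather}
\p_r(r\lambda)=R\kappa,\qquad\lambda=R\kappa\Big(1-\frac{2m}r\Big),\qquad\p_r\lambda=A,\qquad2\p_rm=(r-2m)\p_r\log\kappa,\label{ext1}\\
Dh+Ah=A\phi=\frac Ar\int_R^rh\,dr'+\frac{AR}r\phi_\HH .\label{ext2}
\end{gather}

\emph{Step 1: boundedness.} Since $\phi_\HH$ is bounded, Lemma \ref{lem:comp} applies to \eqref{ext2} with a constant barrier. So $h$, $\phi$ and $\zeta$ are bounded. Since $\kappa_\HH$ is bounded and $\p_r\log\kappa=\zeta^2/r$, the function $\kappa$ is bounded for $r\le4M_0$. For $r\ge4M_0$, \eqref{ext1} gives $\p_r\log\kappa\le\p_rm/M_0$. So $\kappa$ and $\lambda$ are bounded above everywhere. In particular $r\lesssim v$ and $A\lesssim r^{-2}$ for $v\ge v_1$.

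\emph{Step 2: exponential decay for $r\le v/32$.} Let $v\ge v_1$. Both $\kappa$ and $a$ are non-decreasing in $r$, so both are at least $\frac12$. As $R\ge\frac14$ and $R'\ge0$, \eqref{ext1} gives $\lambda\ge\frac18(1-R/r)$.

Let $w=e^{-c(v-16r)}$, so that $Dw=c(16\lambda-1)w$. If $r\ge2R$, then $Dw\ge0$. If $r\le2R$, then $AR/r=a/x^3\ge\frac1{16}\ge2c$, and $Dw\ge-cw$. Since $w$ increases in $r$, in both cases
\[
Dw+Aw-\frac Ar\int_R^rw\,dr'\ge Dw+\frac{AR}rw\ge\frac{AR}{2r}e^{-cv}.
\]
Lemma \ref{lem:comp} gives $|h|\lesssim w$, and hence $|\phi|\lesssim w$. Thus $|\phi|\lesssim e^{-cv/2}$ for $r\le v/32$.

\emph{Step 3: the far region.} Let $n(v)=\int_R^{r(U_-,v)}|\psi|\,dr$ and $\psi_\HH=R\phi_\HH$. We have $\p_rD\psi=Dh+Ah=A\phi$. Splitting the integral at $r=v/32$, we get
\begin{equation}\label{Dpsi}
|D\psi-\psi_\HH'|\le\int_R^{r(U_-,v)}A|\phi|\,dr\lesssim e^{-cv/2}+v^{-3}n .
\end{equation}
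Write $n=\int|\psi||\p_Ur|\,dU$, and recall that $D\log|\p_Ur|=A$. Using $r\lesssim v$ and \eqref{Dpsi}, we find that almost everywhere
\[
n'\le\int_R^{r(U_-,v)}\big(|D\psi|+A|\psi|\big)dr\lesssim v\big(|\psi_\HH'|+e^{-cv/2}\big)+v^{-2}n .
\]
By (II), $v|\psi_\HH'|$ is integrable. So Gr\"onwall's inequality shows that $n$ is bounded. Integrating \eqref{Dpsi} along $\{U=U_-\}$ now gives $\psi=c_1+\psi_\HH+O(v^{-2})=c_1+O(r^{-2})$. This is \eqref{exc}.
\end{proof}

\begin{remark}\label{rem:complete}
Step 1 also recovers the completeness of $\HH$. Suppose that (AF) holds in some double null gauge, and that $R$ is bounded and non-decreasing. These properties hold for developments of asymptotically flat data with a regular centre and no antitrapped spheres, provided that a trapped sphere forms \cite{D05}.

Assume that $\HH$ has finite affine length, and take $v$ to be affine on $\HH$. Then $R''=-Rf^2$ and $R'\ge0$, so $f\in L^2$ and $\phi_\HH$ is bounded. By \eqref{dn1}, $\kappa_\HH$ is decreasing. The upper bound on $\lambda$ in Step 1 does not depend on the choice of $v$, so $r$ is bounded along $\{U=U_-\}$. This contradicts (AF).
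\end{remark}

\appendix
\section{Basic estimates}

\begin{lemma}[Comparison principle]\label{lem:comp}
Let $\mathcal P$ be a compact rectangle in the $(U,v)$-plane on which $\p_Ur<0$, with one side on $\HH$ and initial ingoing side on $\{v=v_1\}$. Let $A$ and $S$ be continuous on $\mathcal P$. Let
\[
\mathcal Iz(v,x)=\int_{I_x}j(v,x,y)z(v,y)\,dy,
\]
where $j\ge0$ is continuous and $I_x$ is the interval between $x$ and $1$. Suppose that $z,w\in C^1(\mathcal P)$ satisfy
\[
|Dz+Az|\le\mathcal I|z|+S,\qquad Dw+Aw\ge\mathcal Iw+S,
\]
and that $|z|\le w$ on $\{v=v_1\}$. Then $|z|\le w$ on $\mathcal P$.
\end{lemma}

\begin{proof}
Let $d(v)$ be the maximum of $(|z|-w)_+$ on the slice of $\mathcal P$ at time $v$. For either sign,
\[
(D+A)(\pm z-w)\le\mathcal I(|z|-w)\le C_{\mathcal P}\,d(v).
\]
Integrating along lines of constant $U$ gives $d(v)\le C'_{\mathcal P}\int_{v_1}^vd$. By Gr\"onwall's inequality, $d=0$.
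\end{proof}

The versions stated in Section \ref{sec:eqs} follow by taking $S=L^+w$ and $S=x^{-2}\widetilde L^+w$, respectively.

\begin{thebibliography}{99}
\bibitem{AF} S. Alexakis and G. Fournodavlos, \emph{Stable space-like singularity formation for axi-symmetric and polarized near-Schwarzschild black hole interiors}, preprint (2020).
\bibitem{ACH} X. An, H. Chen and T. He, \emph{Quantitative blow-up estimates for spacelike singularities in gravitational-collapse cosmological spacetimes}, preprint (2022).
\bibitem{AG} X. An and D. Gajic, \emph{Curvature blow-up rates in spherically symmetric gravitational collapse to a Schwarzschild black hole}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2004.11831.
\bibitem{AZ} X. An and R. Zhang, \emph{Polynomial blow-up upper bounds for the Einstein-scalar field system under spherical symmetry}, Comm. Math. Phys. 376 (2020).
\bibitem{AAG} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes}, Adv. Math. 323 (2018).
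\bibitem{BDV} A. Buonanno, T. Damour and G. Veneziano, \emph{Pre-big bang bubbles from the gravitational instability of generic string vacua}, Nuclear Phys. B 543 (1999).
\bibitem{C86} D. Christodoulou, \emph{The problem of a self-gravitating scalar field}, Comm. Math. Phys. 105 (1986).
\bibitem{C91} D. Christodoulou, \emph{The formation of black holes and singularities in spherically symmetric gravitational collapse}, Comm. Pure Appl. Math. 44 (1991).
\bibitem{D03} M. Dafermos, \emph{Stability and instability of the Cauchy horizon for the spherically symmetric Einstein--Maxwell--scalar field equations}, Ann. of Math. 158 (2003).
\bibitem{D05} M. Dafermos, \emph{Spherically symmetric spacetimes with a trapped surface}, Classical Quantum Gravity 22 (2005).
\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{A proof of Price's law for the collapse of a self-gravitating scalar field}, Invent. Math. 162 (2005).
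\bibitem{FS} G. Fournodavlos and J. Sbierski, \emph{Generic blow-up results for the wave equation in the interior of a Schwarzschild black hole}, Arch. Ration. Mech. Anal. 235 (2020); arXiv:1804.01941.
\bibitem{Ga} O. Gautam, \emph{Late-time tails and mass inflation for the spherically symmetric Einstein--Maxwell--scalar field system}, arXiv:2412.17927.
\bibitem{Ja} T. Jacobson, \emph{Primordial black hole evolution in tensor-scalar cosmology}, Phys. Rev. Lett. 83 (1999).
\bibitem{Ko} J. Kommemi, \emph{The global structure of spherically symmetric charged scalar field spacetimes}, Comm. Math. Phys. 323 (2013).
\bibitem{Li} W. Li, \emph{Kasner-like description of spacelike singularities in spherically symmetric spacetimes with scalar matter}, arXiv:2304.04802.
\bibitem{LO} J. Luk and S.-J. Oh, \emph{Strong cosmic censorship in spherical symmetry for two-ended asymptotically flat initial data II. The exterior of the black hole region}, Ann. PDE 5 (2019); arXiv:1702.05716.
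\bibitem{LOS} J. Luk, S.-J. Oh and Y. Shlapentokh-Rothman, \emph{A scattering theory approach to Cauchy horizon instability and applications to mass inflation}, arXiv:2201.12294.
\bibitem{VdM} M. Van de Moortel, \emph{Asymptotically flat black holes with a singular Cauchy horizon and a spacelike singularity}, arXiv:2510.07431.
\end{thebibliography}

\end{document}
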